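\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\title{A Short Proof of the Boundary Value Theorem\\ for the Isomonodromy Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang and Xu proved that almost every solution of the Jimbo--Miwa--M\^ori--Sato isomonodromy equation has a regularized boundary value at $u_1\ll\cdots\ll u_n$. They also proved that each matrix satisfying an eigenvalue condition is the boundary value of exactly one solution, given by a convergent series. We give a short proof of the whole theorem. Existence, uniqueness and convergence come from one contraction. For genericity we factorize the monodromy of the dual Fuchsian system by evaluating one contour integral on two circles, and we invert the factorization by a torus action. No Stokes matrices or special functions are needed.
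\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main result}

The subject of this paper is the \textbf{$n$-th isomonodromy equation}
\begin{equation}\label{iso}
\frac{\partial\Phi}{\partial u_k}=[B_k,\Phi],\qquad B_k=\ad_u^{-1}\ad_{E_k}\Phi,\qquad k=1,\dots,n.
\end{equation}
The unknown $\Phi(u)$ is an $n\times n$ matrix, $u=\diag(u_1,\dots,u_n)$ has distinct entries, and $E_k$ is the $k$-th diagonal matrix unit. The operator $\ad_u^{-1}$ kills the diagonal and divides the $(a,b)$ entry by $u_a-u_b$.

The equation goes back to \cite{JMMS}. It governs the isomonodromic deformations of $\dd F/\dd\xi=(u+\Phi/\xi)F$, and for $n=3$ it amounts to Painlev\'e VI \cite{Harnad}. Xu \cite{Xu} described its skew-Hermitian solutions in the regime $u_1\ll\cdots\ll u_n$, and Tang and Xu \cite{TX} described its generic complex solutions. Our purpose is to give a simpler proof of their theorem.

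We follow the notation of \cite{TX}. Write $\Phi^{[k]}$ for the upper left $k\times k$ block of $\Phi$. Let $\delta_k$ be the projection that keeps this block and the diagonal, and put $z^{\ad X}Y=z^XYz^{-X}$. Set
\[
\mathfrak b_k=\{\Phi\in\gl_n:\ |\re(\sigma-\sigma')|<1\ \text{ for all }\sigma,\sigma'\in\spec\Phi^{[k]}\},\qquad
\mathfrak c_0=\mathfrak b_1\cap\dots\cap\mathfrak b_{n-1},
\]
with $\mathfrak b_0=\gl_n$. Membership of $\mathfrak c_0$ is the \textbf{boundary condition}. We use the coordinates
\[
z_k=\frac{u_k-u_{k-1}}{u_{k-1}-u_{k-2}},\qquad u_0=0,\quad u_{-1}=-1,
\]
each taken on the Riemann surface of the logarithm. Thus $u_k-u_{k-1}=z_1\cdots z_k$.

Iterated limits require the following domains. Fix arbitrary bounded open intervals $\Theta_1,\dots,\Theta_n$. A \textbf{tower} is a sequence $\Omega_0,\dots,\Omega_n$ in which $\Omega_0$ is a point and
\[
\Omega_k=\{(z',z_k):\ z'\in\Omega_{k-1},\ \arg z_k\in\Theta_k,\ |z_k|>r_k(z')\},\qquad r_k\ge2\text{ continuous}.
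\]
Each $\Omega_k$ is contractible, and $u_1,\dots,u_k$ are distinct on it. Two towers intersect in a tower. A point is \textbf{positive} if all its arguments $\arg z_j$ vanish. Positive points of $\Omega_n$ lie in the convex domain
\[
\mathcal U=\{u:\ \re u_1<\dots<\re u_n\}.
\]

\begin{thm}[Tang--Xu {\cite[Theorem 1.1]{TX}}]\label{main}
\leavevmode
\begin{enumerate}
\item[(1)] For every $\Phi_0\in\mathfrak c_0$ there are a tower and holomorphic functions $\Phi_k:\Omega_k\to\gl_n$ such that $\Phi_n$ solves \eqref{iso} and, for $1\le k\le n$,
\begin{equation}\label{limits}
\lim_{z_k\to\infty}\delta_{k-1}\Phi_k=\delta_{k-1}\Phi_{k-1},\qquad
\lim_{z_k\to\infty}z_k^{\ad\delta_{k-1}\Phi_{k-1}}\Phi_k=\Phi_{k-1}.
\end{equation}
The limits are uniform in $\arg z_k$ and locally uniform in $z_1,\dots,z_{k-1}$.
\item[(2)] The sequence $(\Phi_k)$ is determined by $\Phi_0$, even if \eqref{limits} is only required pointwise.
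\item[(3)] For large $|z_k|$ there is a convergent expansion $\Phi_k=\sum_{m\ge0}z_k^{-m}\phi_{k,m}$. Its first term is $\phi_{k,0}=z_k^{-\ad\delta_{k-1}\Phi_{k-1}}\Phi_{k-1}$, and the others are given by the recursion \eqref{rec1}, \eqref{rec2}.
\item[(4)] Almost every solution of \eqref{iso} arises in this way. More precisely, let $0\in\Theta_k$ for all $k$, and let $u^0\in\mathcal U$. There is an open set $\mathcal O\subset\gl_n$, whose complement has Lebesgue measure zero, with the following property. Each solution with $\Phi(u^0)\in\mathcal O$ continues through $\mathcal U$ to the function $\Phi_n$ attached to some $\Phi_0\in\mathfrak c_0$.
\end{enumerate}
\end{thm}

As in \cite{TX}, $\Phi_n$ is called the \textbf{shrinking solution} with \textbf{boundary value} $\Phi_0$. By (2), enlarging the intervals $\Theta_k$ only continues $\Phi_n$ analytically, so the assumption $0\in\Theta_k$ in (4) is no restriction. Parts (1)--(3) allow Jordan blocks and resonances.

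\subsection{The idea of the proof: one contraction and one contour integral}

For the local statements we solve an integral equation for $z_k^{\ad\delta_{k-1}\Phi_{k-1}}\Phi_k$ by contraction. The fixed point is holomorphic in an auxiliary parameter $\hbar$, and the series in (3) is its Taylor series at $\hbar=1$. Compatibility with the other variables is a holomorphic identity. It can therefore be checked on skew-Hermitian matrices, for which the normalizing factors are unitary.

For genericity we use the Fuchsian system $(x-u)Y'=-\Phi Y$. As $u_n\to\infty$, it has one limit on the scale $x\sim1$ and another on the scale $x\sim u_n$. Between the two scales lies a long annulus, in which we make no estimates. A Floquet solution in the annulus is fixed by one Laurent coefficient, and Cauchy's theorem lets us compute that coefficient at either end. This factorizes the monodromy. The outer factor is never computed: its equivariance under conjugation is enough to reach almost all monodromy data.

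Section~\ref{sec:series} constructs the solutions and Section~\ref{sec:unique} proves their uniqueness. Section~\ref{sec:mono} factorizes their monodromy, and Section~\ref{sec:generic} proves genericity. Besides textbook analysis, we use two classical facts about \eqref{iso}.
\begin{itemize}
\item[(I)] The system \eqref{iso} is completely integrable \cite{JMMS,JMU}.
\item[(P)] If the eigenvalues of the initial value are distinct modulo $\Z$, the solution is meromorphic on the universal cover of $\{u:\ u_a\ne u_b\text{ for }a\neq b\}$ \cite{Miwa}.
\end{itemize}
No result of \cite{TX} or \cite{Xu} is assumed.

\subsection{Relation to earlier work}

Several ingredients are taken from \cite{TX}. These are the intermediate $(k,n)$-equations, the grading by $\hbar$, and the integral equation, which serves there to prove uniqueness. The overall plan for (4) is also theirs: compute the monodromy, choose logarithms that satisfy the boundary condition, and invert.

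In \cite{TX}, convergence is proved by majorizing the coefficients, and compatibility is proved on formal series. Genericity rests on limits of sectorial solutions and on Gamma function formulas for Stokes matrices. These are the steps that we replace. The later works \cite{WX,LTX} carry the method of factorization and explicit monodromy formulas over to other equations. The explicit Stokes matrices of \cite{Xu,TX} are a separate result, which we neither use nor reprove.

Successive approximation under an eigenvalue condition of this kind is due to Sato, Miwa and Jimbo \cite{SMJ}, and it is used for the $q$-difference analogue in \cite{LTX}. The passage to two limiting Fuchsian systems appears in Jimbo's work on Painlev\'e VI \cite{Jimbo}. Gluing such systems along annuli underlies \cite{GL}. The material of Section~\ref{sec:okubo} is classical \cite{BJL,Okubo,Harnad,Guzzetti}, and we include the short proofs. The torus in Section~\ref{sec:generic} is that of the Gelfand--Zeitlin system \cite{KW}.

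\section{Series Solutions from a Fixed Point}\label{sec:series}

For $1\le j\le k\le n$ define an operator $T_j^{(k)}$ on $\gl_n$ by
\begin{equation}\label{T}
(T_j^{(k)}\Phi)_{ab}=(\delta_k\Phi)_{ab}\,\frac{\partial}{\partial z_j}\log\frac{u_a-u_b}{z_1\cdots z_k},
\end{equation}
where $u_a-u_b$ is read as $1$ if $a=b$. The \textbf{$(k,n)$-equation} of \cite{TX} is
\[
\frac{\partial\Phi}{\partial z_j}=[T_j^{(k)}\Phi,\Phi],\qquad j=1,\dots,k.
\]
For $k=n$ this is \eqref{iso}, since the denominator in \eqref{T} only contributes a multiple of $[\Phi,\Phi]$. The multiplier in \eqref{T} is symmetric in $a,b$, so the diagonal of $\Phi$ is a first integral. At positive points the multiplier is also real, so skew-Hermitian matrices stay skew-Hermitian there.

Fix $k$, and write $z=z_k$ and $z'=(z_1,\dots,z_{k-1})$. Let $\mathcal P$ be the connected set of those $z'\in(\C^*)^{k-1}$ for which $u_1,\dots,u_{k-1}$ are distinct. Put
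\[
U_a=\frac{u_{k-1}-u_a}{z_1\cdots z_{k-1}},\qquad U=\diag(U_1,\dots,U_{k-1},0,\dots,0).
\]
Then $(u_k-u_a)/(z_1\cdots z_k)=1+U_a/z$ for $a<k$. This has two consequences.

First, for $j<k$ the operator $T_j^{(k)}$ is holomorphic at $z=\infty$, and
\begin{equation}\label{Tlim}
T_j^{(k)}\big|_{z=\infty}=T_j^{(k-1)}.
\end{equation}
Commutativity of the flows passes to this limit. By (I) and downward induction, every $(k,n)$-equation is completely integrable.

Second, write $\eta=\delta_k-\delta_{k-1}$ and $\{X,Y\}=XY+YX$. The equation with $j=k$ reads
\begin{equation}\label{ode}
z\frac{\dd\Phi}{\dd z}=\big[\{W,\eta\Phi\}-\delta_{k-1}\Phi,\ \Phi\big],\qquad W=-U(z+U)^{-1}.
\end{equation}

The following theorem is the inductive step of the construction. In it, $\Theta$ is a bounded open interval, which we may enlarge so that it contains $0$.

\begin{thm}\label{step}
Let $\Psi\in\mathfrak b_{k-1}$, $z'\in\mathcal P$ and $D=\delta_{k-1}\Psi$.
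\begin{enumerate}
\item[(a)] On a sector $|z|>r$, $\arg z\in\Theta$, equation \eqref{ode} has a solution $\Phi=s_k(\Psi;z',z)$ with
\begin{equation}\label{onelimit}
\delta_{k-1}\Phi\to D,\qquad z^{\ad D}\Phi\to\Psi\qquad(z\to\infty).
\end{equation}
It is holomorphic in all its arguments. The radius $r$ and the limits are locally uniform in $(\Psi,z')$, and the limits are uniform in $\arg z$. Any solution satisfying \eqref{onelimit} along one ray of the sector coincides with it.
\item[(b)] For large $|z|$, the series $\Phi=\sum_{m\geq0} z^{-m}\phi_m$ converges absolutely and locally uniformly. Here $\phi_0=z^{-\ad D}\Psi$, and for $m\ge1$
\begin{align}
\delta_{k-1}\phi_m&=z^m\int_\infty^z s^{-m}\sum_{\substack{p+i+j=m\\ p\ge1}}\big[(-U)^p,\ \eta\phi_i\cdot\eta\phi_j\big]\frac{\dd s}{s},\label{rec1}\\
z^{\ad D}\phi_m&=z^m\int_\infty^z s^{-m}s^{\ad D}\Bigg(\sum_{\substack{i+j=m\\ j\ge1}}[\phi_i,\delta_{k-1}\phi_j]+\sum_{\substack{p+i+j=m\\ p\ge1}}\big[\{(-U)^p,\eta\phi_i\},\phi_j\big]\Bigg)\frac{\dd s}{s}.\label{rec2}
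\end{align}
\item[(c)] We have $\Phi=G\Psi G^{-1}$ with $G=\delta_kG$ invertible. Both $G$ and $r$ may be chosen to depend on $\Psi$ only through $\delta_k\Psi$.
\item[(d)] If $\Psi(z')$ is a solution of the $(k-1,n)$-equation with values in $\mathfrak b_{k-1}$, then $s_k(\Psi(z');z',z)$ solves the $(k,n)$-equation.
\end{enumerate}
\end{thm}

Section~\ref{sec:contraction} proves (a)--(c), and Section~\ref{sec:compat} proves (d). All integrals from $\infty$ to $z$ are taken along the ray through $z$.

\subsection{Construction and convergence}\label{sec:contraction}

We use two algebraic facts. The operator $z^{\ad D}$ commutes with $\delta_{k-1}$ and $\eta$. Also, if $W$ is any matrix supported in the upper left $(k-1)\times(k-1)$ block, block multiplication gives
\begin{equation}\label{alg}
\delta_{k-1}\big[\{W,\eta X\},X\big]=\big[W,(\eta X)^2\big].
\end{equation}

Since $\Psi\in\mathfrak b_{k-1}$, there are $\mu\in\mathbb R$ and $0<\varepsilon<1$ such that the spectrum of $A=\Psi^{[k-1]}-\mu$ lies in the strip $|\re\sigma|<(1-\varepsilon)/2$. Cauchy's formula for $w^{\pm A}$ then gives
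\begin{equation}\label{power}
\|w^{\pm A}\|\le C|w|^{(1-\varepsilon)/2}\qquad(|w|\ge1,\ \arg w\in\Theta).
\end{equation}
Here and below, constants are locally uniform in $(\Psi,z')$.

Replace $U$ by $\hbar U$ in $W$. We work on the sector $|z|>r\ge1$, $\arg z\in\Theta$, and on the disc $|\hbar|<\kappa r^{\varepsilon}$. For small $\kappa$ we have $\|W(z)\|\le C|\hbar|/|z|$, with $C$ independent of $r$ and $\kappa$. For a bounded function $X$ on the sector, define
\[
N[X](z)=\int_\infty^z\big[W(s),\,s^{-\ad D}(\eta X(s))^2\big]\frac{\dd s}{s},\qquad
Q[X]=\{z^{\ad D}W,\eta X\}-z^{\ad D}N[X].
\]

\begin{lem}\label{est}
On the ball $\|X-\Psi\|_\infty\le1$, the values at $z$ of $N[X]$, $z^{\ad D}N[X]$ and $Q[X]$ are bounded by $C|\hbar||z|^{-\varepsilon}$. So are their Lipschitz constants with respect to $X$.
\end{lem}

\begin{proof}
The matrices $W$ and $N[X]$ are supported in the upper left $(k-1)\times(k-1)$ block, where $\ad D$ acts as $\ad A$. By \eqref{power}, $z^{\pm\ad A}$ has norm at most $C|z|^{1-\varepsilon}$. This settles $z^{\ad D}W$ and $N[X]$.

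For $z^{\ad D}N[X]$, let $P$ be the upper left block of $(\eta X(s))^2$, and write $s=\tau z$ with $\tau\ge1$. The integrand is
\[
z^{\ad A}\big[W(s),s^{-\ad A}P\big]=z^AW(s)s^{-A}P\,\tau^A-\tau^{-A}P\,s^AW(s)z^{-A}.
\]
Its norm is at most $C(|z||s|\tau)^{(1-\varepsilon)/2}\|W(s)\|\|P\|\le C|\hbar||s|^{-\varepsilon}\|P\|$. Now integrate. The Lipschitz bounds follow in the same way, since $P$ is quadratic in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}(a)]
Consider the integral equation
\begin{equation}\label{fix}
X(z)=\Psi+\int_\infty^z\big[Q[X],X\big]\frac{\dd s}{s}.
\end{equation}
By Lemma~\ref{est}, the integral and its Lipschitz constant are at most $C|\hbar|r^{-\varepsilon}\le C\kappa$. So for small $\kappa$ the right side is a contraction of the ball. The fixed point is a uniform limit of iterates, hence holomorphic in $z,\hbar,\Psi,z'$. It satisfies $X-\Psi=O(|z|^{-\varepsilon})$. For large $r$ the value $\hbar=1$ is allowed.

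Put $\tilde N=z^{\ad D}N[X]$ and $\tilde W=z^{\ad D}W$. The definition of $N$, together with \eqref{alg}, gives
\[
z\tilde N'=[D,\tilde N]+[\tilde W,(\eta X)^2],\qquad
z(\delta_{k-1}X)'=[\tilde W,(\eta X)^2]-[\tilde N,\delta_{k-1}X].
\]
Hence $Z=\delta_{k-1}X-D-\tilde N$ satisfies $zZ'=-[\tilde N,Z]$. Since $\tilde N=O(|z|^{-\varepsilon})$ and $Z\to0$, Gronwall's inequality gives $Z=0$. For $\Phi=z^{-\ad D}X$ this says
\begin{equation}\label{N}
\delta_{k-1}\Phi=D+N[X].
\end{equation}
With \eqref{N}, the equation $zX'=[Q[X],X]$ becomes \eqref{ode}. Both limits \eqref{onelimit} follow.

Conversely, let $\Phi$ satisfy \eqref{ode} and \eqref{onelimit} along a ray. Then $X=z^{\ad D}\Phi$ lies in the ball for large $r$. By \eqref{alg} we have $z(\delta_{k-1}\Phi)'=[W,(\eta\Phi)^2]$, which integrates to \eqref{N}. So $X$ solves \eqref{fix} on the ray. The same contraction works on a single ray, and uniqueness follows.
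\end{proof}

\begin{proof}[Proof of Theorem \ref{step}(b)]
Expand $X=\sum\hbar^mX_m$ and set $\phi_m=z^mz^{-\ad D}X_m$. By uniqueness, $X_m$ does not depend on $r$. Cauchy's inequality on $|\hbar|<\kappa r^\varepsilon$, with $r\uparrow|z|$, gives
\[
\|X_m(z)\|\le(\|\Psi\|+1)\,(\kappa|z|^{\varepsilon})^{-m}.
\]
So the series converges at $\hbar=1$ once $\kappa|z|^\varepsilon>1$. Clearly $X_0=\Psi$. Now insert $W=\sum_{p\ge1}(-\hbar U/z)^p$. The coefficient of $\hbar^m$ in \eqref{N} is \eqref{rec1}. Using \eqref{N}, we see that the coefficient of $\hbar^m$ in \eqref{fix} is \eqref{rec2}.
\end{proof}

\begin{rmk}
The functions integrated against $\dd s/s$ in \eqref{rec1} and \eqref{rec2} are $O(|s|^{-\varepsilon})$. By induction they are finite sums of terms $s^\alpha(\log s)^p$, so all the exponents have $\re\alpha<0$. The integrals are therefore the termwise primitives, and the recursion is exactly that of \cite[Section 2.1]{TX}.
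\end{rmk}

\begin{proof}[Proof of Theorem \ref{step}(c)]
The matrix $Q[X]$ lies in the image of $\delta_k$ and depends only on $\delta_kX$ and $D$. So $\delta_kX$ is the fixed point attached to $\delta_k\Psi$, and $Q$ is defined on the sector attached to $\delta_k\Psi$. Since $Q=O(|z|^{-\varepsilon})$, the linear equation $zg'=Qg$ has an invertible solution $g=\delta_kg$ on that sector with $g(\infty)=I$. Then $g^{-1}Xg$ is constant, hence equal to $\Psi$. Take $G=z^{-D}g$. The formula $\Phi=G\Psi G^{-1}$ extends $\Phi$ to the whole of that sector.
\end{proof}

\subsection{Compatibility with the remaining variables}\label{sec:compat}

\begin{proof}[Proof of Theorem \ref{step}(d)]
Regard $\Psi,z',z$ as independent variables. It suffices to prove, for $j<k$,
\begin{equation}\label{compat}
\frac{\partial s_k}{\partial z_j}+\dd_\Psi s_k\big([T_j^{(k-1)}\Psi,\Psi]\big)=[T_j^{(k)}s_k,s_k].
\end{equation}
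Both sides are holomorphic. Their domain is connected, because $\mathfrak b_{k-1}$ is star-shaped and $\mathcal P$ is connected. Skew-Hermitian matrices form a real form of $\gl_n$ contained in $\mathfrak b_{k-1}$. By the identity theorem, we need only treat a skew-Hermitian $\Psi^*$, a positive point $z'=z^*$, and large positive $z$.

Let $\Psi(z')$ solve the $(k-1,n)$-equation on a small closed real ball $\mathcal B$ around $z^*$, with $\Psi(z^*)=\Psi^*$. It is skew-Hermitian. Put
\[
\phi(z',z)=z^{-\ad\delta_{k-1}\Psi(z')}\Psi(z').
\]
The matrices $\Psi$ and $\delta_{k-1}\Psi$ satisfy the linear equations $\partial_{z_j}(\cdot)=[T_j^{(k-1)}\Psi,\,\cdot\,]$, and hence so does $\phi$. Also $\delta_{k-1}\phi=\delta_{k-1}\Psi$. Thus $\phi$ solves the $(k-1,n)$-equation for each fixed $z$. Because $z^{\delta_{k-1}\Psi}$ is unitary, $\phi$ is bounded uniformly in $z$. For the same reason, the limits \eqref{onelimit} are equivalent to $\Phi-\phi\to0$.

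For fixed $z$, transport the value $s_k(\Psi^*;z^*,z)$ along the radii of $\mathcal B$ by the $(k,n)$-equation, and call the result $\Phi(z',z)$. As $z\to+\infty$ we have $\Phi-\phi\to0$ at $z^*$. By \eqref{Tlim}, the vector fields converge uniformly on bounded sets to those of the $(k-1,n)$-equation. Gronwall's inequality shows that $\Phi$ exists on $\mathcal B$ for large $z$, and that $\Phi-\phi\to0$ there.

By complete integrability, $\Phi$ solves the whole $(k,n)$-equation, including \eqref{ode}. The uniqueness in (a) gives $\Phi=s_k(\Psi(z');z',z)$. Differentiating at $z^*$ yields \eqref{compat}.
\end{proof}

\subsection{The shrinking solutions}\label{sec:def}

Given $\Phi_0\in\mathfrak c_0$, define successively $\Phi_k=s_k(\Phi_{k-1})$. By Theorem~\ref{step}(c) and induction,
\begin{equation}\label{gauge}
\Phi_k=G_k\Phi_0G_k^{-1},\qquad G_k=\delta_kG_k,
\end{equation}
where $G_k$ and the domain $\Omega_k$ depend only on $\delta_k\Phi_0$. In particular $\Phi_k^{[k]}$ is conjugate to $\Phi_0^{[k]}$. So $\Phi_k\in\mathfrak b_k$ for $k<n$, and the next step can be taken. Theorem~\ref{step} now gives parts (1) and (3) of Theorem~\ref{main}.

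We record two further properties. Every $\Phi_k$ has the same diagonal and spectrum as $\Phi_0$. Moreover, for $k\le n-1$ the equations and the limits restrict to the upper left $(n-1)\times(n-1)$ block. Hence $\Phi_{n-1}^{[n-1]}$ is the shrinking solution of rank $n-1$ with boundary value $\Phi_0^{[n-1]}$.

\section{Uniqueness of the Solution with a Given Boundary Value}\label{sec:unique}

In the next statement the intermediate functions are not assumed to satisfy any differential equation.

\begin{thm}\label{unique}
Let $\tilde\Phi_0=\Phi_0\in\mathfrak c_0$, and let $\tilde\Phi_1,\dots,\tilde\Phi_n$ be holomorphic on a tower. Suppose that $\tilde\Phi_n$ solves \eqref{iso} and that the limits \eqref{limits} hold pointwise. Then $\tilde\Phi_k=\Phi_k$ on the common tower, for all $k$.
\end{thm}

\begin{proof}
We first show, by downward induction on $k$, that $\tilde\Phi_k$ solves the $(k,n)$-equation. Assume this for some $k\ge2$.

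For $j\le k-1$, the second limit in \eqref{limits} shows that the spectrum of $\tilde\Phi_j^{[k-1]}$ tends to that of $\tilde\Phi_{j-1}^{[k-1]}$ as $z_j\to\infty$. Since $\Phi_0\in\mathfrak b_{k-1}$, we can choose $z_1,\dots,z_{k-1}$ large, one after another, and reach a point $z^*$ with $\tilde\Phi_{k-1}(z^*)\in\mathfrak b_{k-1}$. Let $\Psi(z')$ be the local solution of the $(k-1,n)$-equation with this value at $z^*$.

Both $\tilde\Phi_k$ and $s_k(\Psi)$ solve the $(k,n)$-equation. They agree over $z^*$ by Theorem~\ref{step}(a), so they agree over a neighbourhood of $z^*$. Taking the limits \eqref{limits} gives $\tilde\Phi_{k-1}=\Psi$ near $z^*$. By the identity theorem, $\tilde\Phi_{k-1}$ solves the $(k-1,n)$-equation on its whole domain.

Now argue upwards: if $\tilde\Phi_{k-1}=\Phi_{k-1}$, then $\tilde\Phi_k=\Phi_k$ by Theorem~\ref{step}(a).
\end{proof}

\section{Monodromy of the Dual Fuchsian System}\label{sec:mono}

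Section~\ref{sec:okubo} attaches a monodromy matrix $V(u,\Phi)$ to the Fuchsian system. Section~\ref{sec:factor} factorizes it as $u_n\to\infty$, which is the main step towards genericity.

\subsection{Okubo systems}\label{sec:okubo}

We use Frobenius' theorem in the following form \cite[Chapter 4]{CL}. Let $M$ be holomorphic near $a$, and suppose that no two eigenvalues of $M(a)$ differ by a nonzero integer. Then $(x-a)Y'=MY$ has a unique solution $H(x)(x-a)^{M(a)}$ with $H$ holomorphic and $H(a)=I$. The function $H$ depends continuously on $M$, and holomorphically on holomorphic parameters.

Consider the \textbf{Okubo system}
\begin{equation}\label{okubo}
(x-u)\frac{\dd Y}{\dd x}=-\Phi Y,\qquad u=\diag(a_1I_{n_1},\dots,a_mI_{n_m}),\quad \re a_1<\dots<\re a_m.
\end{equation}
We only need the cases $u\in\mathcal U$ and $u=E_n$. Cut the plane vertically downwards from each $a_j$, and take $\arg(x-a_j)\in(-\pi/2,3\pi/2)$.

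\begin{defi}
The pair $(u,\Phi)$ is \textbf{admissible} if $\Phi$, and each of its $m$ diagonal blocks $\Phi_{jj}$, has eigenvalues that are non-integers and pairwise distinct modulo $\Z$.
\end{defi}

Let $(u,\Phi)$ be admissible. The residue of \eqref{okubo} at $a_j$ is diagonalizable, and its nonzero eigenvalues are those of $-\Phi_{jj}$. Take an eigenvector $p$ of $\Phi_{jj}$ with eigenvalue $\sigma$, regarded as a vector in the $j$-th block of $\C^n$. There is a unique solution
\[
(x-a_j)^{-\sigma}\big(p+O(x-a_j)\big).
\]
These solutions, together with the solutions holomorphic at $a_j$, span all solutions. The \textbf{canonical solution} $Y=Y(u,\Phi)$ is the $n\times n$ matrix such that $Yp$ is this solution for every $j$ and $p$.

Continuation around $a_j$ changes any solution by a combination of the columns of $Y$ in the $j$-th block. So the span of all the columns is invariant, and the monodromy acts trivially on the quotient by this span. But the monodromy along a large circle has the eigenvalues $\ee^{-2\pi\ii\lambda}\ne1$, $\lambda\in\spec\Phi$. Hence the quotient is zero, and $Y$ is invertible.

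Let $YR_j$ be the continuation of $Y$ counterclockwise around $a_j$, and let $YV$ be its continuation along a large counterclockwise circle. Then $R_j-I$ vanishes outside the $j$-th block of rows, and
\[
V=V(u,\Phi)=R_m\cdots R_1.
\]
Near infinity in the upper half plane, with $0<\arg x<\pi$, we have
\begin{equation}\label{infty}
Y=H(x)x^{-\Phi}K,\qquad H(\infty)=I,\qquad V=K^{-1}\ee^{-2\pi\ii\Phi}K.
\end{equation}
This defines the \textbf{connection matrix} $K=K(u,\Phi)$.

Now let $u\in\mathcal U$, and let $\varphi_1,\dots,\varphi_n$ be the diagonal entries of $\Phi$. Left multiplication by $R_j$ changes only row $j$. So $R_k\cdots R_1$ consists of the first $k$ rows of $V$ and the last $n-k$ rows of $I$. We draw three conclusions:
\begin{itemize}
\item $V$ determines all the $R_j$;
\item $\det V^{[k]}=\ee^{-2\pi\ii(\varphi_1+\dots+\varphi_k)}$;
\item along a loop that crosses the first $k$ cuts in order, the matrix formed by the first $k$ columns of $Y$ is multiplied on the right by $V^{[k]}$.
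\end{itemize}

\begin{lem}\label{const}
Along an admissible solution of \eqref{iso} in $\mathcal U$, the matrix $V(u,\Phi(u))$ is locally constant.
\end{lem}

\begin{proof}
The diagonal and the spectrum of $\Phi$ are constant. Put $\mathcal L=(x-u)\partial_x+\Phi$ and $\mathcal M_k=\partial_{u_k}+E_k\partial_x-B_k$. Since $[u,B_k]=[E_k,\Phi]$, we find
\[
[\mathcal M_k,\mathcal L]=\partial_{u_k}\Phi-[B_k,\Phi]=0.
\]
Let $y_j$ be the $j$-th column of $Y$. Then $\mathcal M_ky_j$ solves \eqref{okubo} and is multiplied by $\ee^{-2\pi\ii\varphi_j}$ around $u_j$. So it is a multiple of $y_j$.

In its $j$-th component, the derivative that occurs is $\partial_{u_k}$ if $k\ne j$, and $\partial_{u_j}+\partial_x$ if $k=j$. Either one kills $x-u_j$. Also $(B_k)_{jj}=0$. That component is therefore $(x-u_j)^{-\varphi_j}O(x-u_j)$, and the multiple is zero. Thus $\mathcal M_kY=0$. Continuing along a large circle gives $\mathcal M_k(YV)=0$, that is, $\partial_{u_k}V=0$.
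\end{proof}

\begin{lem}\label{inj}
For fixed $u\in\mathcal U$, an admissible $\Phi$ is determined by its diagonal, its spectrum and $V(u,\Phi)$.
\end{lem}

\begin{proof}
Let $\Phi$ and $\tilde\Phi$ have the same data. Then they have the same $R_j$. Near each singular point, including $\infty$, the canonical solution is a holomorphic invertible matrix times $w^{L}$, where $w$ is the local coordinate. The matrix $L$ is diagonalizable, and its distinct eigenvalues are distinct modulo $\Z$. So $L$ is determined by the local monodromy and the exponents, and it is the same for both systems.

Hence $\tilde YY^{-1}$ is holomorphic on the sphere, and so constant. Comparing the leading terms of the $j$-th columns at $u_j$ shows that this constant fixes each basis vector $e_j$. Thus $\tilde Y=Y$ and $\tilde\Phi=\Phi$.
\end{proof}

Finally, let $u=E_n$ and $h\in\mathrm{GL}_{n-1}\times\{1\}$. The definition of the canonical solution gives $Y(E_n,h\Psi h^{-1})=hY(E_n,\Psi)h^{-1}$. Therefore
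\begin{equation}\label{equiv}
V(E_n,h\Psi h^{-1})=h\,V(E_n,\Psi)\,h^{-1}.
\end{equation}

\subsection{Factorization in the long time limit}\label{sec:factor}

\begin{thm}\label{factor}
Fix $u'=\diag(u_1,\dots,u_{n-1})$ with real increasing entries, and let $u_n=t\to+\infty$. Let $\Phi$ be a solution of \eqref{iso} such that
\[
\delta_{n-1}\Phi\to D=\diag(A,d),\qquad t^{\ad D}\Phi\to\Psi=\begin{pmatrix}A&b\\ c&d\end{pmatrix}\in\mathfrak b_{n-1}.
\]
Suppose that $(u',A)$ and $(E_n,\Psi)$ are admissible. Put $K=K(u',A)$ and $\hat K=\diag(K,1)$. Then
\[
V(u,\Phi)^{[n-1]}=V(u',A),\qquad V(u,\Phi)=\hat K^{-1}\,V(E_n,\Psi)\,\hat K.
\]
\end{thm}

\begin{proof}
The diagonal and the spectrum of $\Phi$ are constant, so they are those of $\Psi$. Hence $(u,\Phi)$ is admissible. By Lemma~\ref{const}, $V=V(u,\Phi)$ does not depend on $t$. Let $Y=Y(u,\Phi)$, and fix $\rho>\max_{j<n}|u_j|$.

\emph{The inner limit.} The off-diagonal blocks of $\Phi$ are $b(t)=t^{d-A}O(1)$ and $c(t)=O(1)t^{A-d}$. Because $\Psi\in\mathfrak b_{n-1}$, there is a real $\gamma$ with
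\[
\gamma-1<\re(d-\sigma)<\gamma\qquad\text{for all }\sigma\in\spec A.
\]
Then $t^{-\gamma}b(t)\to0$ and $t^{\gamma-1}c(t)\to0$. Multiply the last row of $Y$ by $t^\gamma$. The coefficient matrix of \eqref{okubo} becomes
\[
-\begin{pmatrix}(x-u')^{-1}&0\\0&(x-t)^{-1}\end{pmatrix}
\begin{pmatrix}\Phi^{[n-1]}&t^{-\gamma}b(t)\\ t^{\gamma}c(t)&d\end{pmatrix}
\ \longrightarrow\
-\begin{pmatrix}(x-u')^{-1}A&0\\0&0\end{pmatrix}.
\]
The leading terms of the first $n-1$ columns are unchanged. By Frobenius' theorem and continuous dependence on parameters,
\begin{equation}\label{inner}
Y^{[n-1]}\to Y(u',A)
\end{equation}
uniformly along any fixed path avoiding $u_1,\dots,u_{n-1}$. Continuation along $|x|=\rho$ gives $V^{[n-1]}=V(u',A)$.

\emph{The outer limit.} The function $\tilde Y(y)=t^DY(ty)\hat K^{-1}$ satisfies
\[
\big(y-t^{-1}t^{\ad D}u\big)\frac{\dd\tilde Y}{\dd y}=-\big(t^{\ad D}\Phi\big)\tilde Y.
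\]
Here $t^{-1}t^{\ad D}u=\diag(t^{-1}t^{\ad A}u',1)\to E_n$, again because $\Psi\in\mathfrak b_{n-1}$. So away from $y=0$ this system converges to the Okubo system of $(E_n,\Psi)$. Let $Y_\infty=Y(E_n,\Psi)$. We claim that $\tilde Y\to Y_\infty$.

The last column of $\tilde Y$ is $(y-1)^{-d}(e_n+O(y-1))$. By Frobenius' theorem it converges to the last column of $Y_\infty$.

\emph{Matching.} Let $Ap=\sigma p$ and $qA=\sigma q$, with $qp=1$. Put
\[
f=\tilde Y\binom p0,\qquad f_\infty=Y_\infty\binom p0=y^{-\sigma}\left(\binom p0+O(y)\right).
\]
By the first step and \eqref{infty}, $V^{[n-1]}=K^{-1}\ee^{-2\pi\ii A}K$. So $f$ is multiplied by $\ee^{-2\pi\ii\sigma}$ along the circle $|y|=1/2$. For the limiting system, this is a simple eigenvalue of the monodromy along that circle, with eigenvector $f_\infty$. Hence there are scalars $\alpha(t)$ such that
\[
f=\alpha(t)\big(f_\infty+o(1)\big)\qquad\text{on }|y|=1/2.
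\]

To find $\alpha(t)$, integrate the single-valued function $y^\sigma(q,0)f$:
\[
J(t)=\frac1{2\pi\ii}\oint_{|y|=1/2}y^{\sigma}(q,0)f(y)\frac{\dd y}{y}=\alpha(t)\big(1+o(1)\big).
\]
On the other hand, $(q,0)t^D=t^\sigma(q,0)$. Substitute $x=ty$, and move the contour from $|x|=t/2$ to $|x|=\rho$ by Cauchy's theorem. Then \eqref{inner} and \eqref{infty} give
\[
J(t)=\frac1{2\pi\ii}\oint_{|x|=\rho}x^{\sigma}\,qY^{[n-1]}(x)K^{-1}p\,\frac{\dd x}{x}
\ \longrightarrow\
\frac1{2\pi\ii}\oint_{|x|=\rho}qH(x)p\,\frac{\dd x}{x}=qp=1.
\]
So $\alpha(t)\to1$ and $f\to f_\infty$. The eigenvectors $p$ span $\C^{n-1}$, so the claim follows.

Along $|y|=2$, the matrix $\tilde Y$ is multiplied by $\hat KV\hat K^{-1}$, and its invertible limit $Y_\infty$ is multiplied by $V(E_n,\Psi)$. These two multipliers are therefore equal.
\end{proof}

\section{Genericity of the Shrinking Solutions}\label{sec:generic}

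Section~\ref{sec:inverse} realizes almost all monodromy data by shrinking solutions. Section~\ref{sec:end} completes the proof of Theorem~\ref{main}. Throughout, $0\in\Theta_k$ for all $k$.

\subsection{Prescribing the monodromy}\label{sec:inverse}

\begin{lem}\label{border}
Let $A\in\gl_{n-1}$ have distinct eigenvalues $\sigma_i$, and let $\chi$ be a monic polynomial of degree $n$. Then some $\Psi\in\gl_n$ with $\Psi^{[n-1]}=A$ has characteristic polynomial $\chi$. If $\chi(\sigma_i)\ne0$ for all $i$, then any two such matrices are conjugate by an element $\diag(h',1)$ with $h'A=Ah'$.
\end{lem}

\begin{proof}
We may take $A$ diagonal. For $\Psi=\left(\begin{smallmatrix}A&b\\c&d\end{smallmatrix}\right)$ we have
\[
\frac{\det(x-\Psi)}{\det(x-A)}=x-d-\sum_i\frac{b_ic_i}{x-\sigma_i}.
\]
So prescribing $\chi$ means prescribing $d$ and the products $b_ic_i$, and $b_ic_i\ne0$ if $\chi(\sigma_i)\ne0$. Conjugation by a diagonal $h'$ sends $(b_i,c_i)$ to $(h'_ib_i,c_i/h'_i)$.
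\end{proof}

\begin{defi}
Let $\mathcal G_n$ be the open set of $V\in\gl_n$ with the following properties, for each $k\le n$. The eigenvalues of $V^{[k]}$ differ from $0$, from $1$ and from those of $V^{[k-1]}$. Their arguments are pairwise distinct modulo $2\pi$.
\end{defi}

\begin{pro}\label{onto}
Let $V\in\mathcal G_n$. Suppose that $\varphi_1,\dots,\varphi_n\in\C\setminus\Z$ and $\lambda_1,\dots,\lambda_n\in\C$ satisfy
\begin{equation}\label{data}
\det V^{[k]}=\ee^{-2\pi\ii(\varphi_1+\dots+\varphi_k)}\ \ (1\le k\le n),\qquad
\spec V=\{\ee^{-2\pi\ii\lambda_j}\},\qquad \sum_j\lambda_j=\sum_j\varphi_j.
\end{equation}
Then there is $\Phi_0\in\mathfrak c_0$ with diagonal $(\varphi_j)$ and spectrum $\{\lambda_j\}$ such that $V(u,\Phi_n(u))=V$ at the positive points of $\Omega_n$.
\end{pro}

\begin{proof}
We use induction on $n$. For $n=1$, take $\Phi_0=\varphi_1$. Let $n\ge2$.

\emph{The exponents.} By \eqref{data}, we can write the eigenvalues of $V^{[n-1]}$ as $\ee^{-2\pi\ii\sigma_j}$ with $\sum\sigma_j=\varphi_1+\dots+\varphi_{n-1}$. Among such choices take one that minimizes $\sum(\re\sigma_j)^2$. If $\re(\sigma_i-\sigma_j)>1$, replacing $(\sigma_i,\sigma_j)$ by $(\sigma_i-1,\sigma_j+1)$ would lower this sum. If $\re(\sigma_i-\sigma_j)=1$, two eigenvalues would have the same argument. Hence $|\re(\sigma_i-\sigma_j)|<1$ for all $i,j$.

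\emph{The upper left block.} The induction hypothesis, applied to $V^{[n-1]}$, gives a boundary value $A_0$ of rank $n-1$ with diagonal $\varphi_1,\dots,\varphi_{n-1}$ and spectrum $\{\sigma_j\}$. Every $\Phi_0$ with $\delta_{n-1}\Phi_0=\diag(A_0,\varphi_n)$ belongs to $\mathfrak c_0$. By Section~\ref{sec:def}, all these $\Phi_0$ share the same $\Omega_{n-1}$ and $G_{n-1}$.

Fix a positive point $u'$ of $\Omega_{n-1}$, and put $A=\Phi_{n-1}^{[n-1]}(u')$ and $D=\diag(A,\varphi_n)$. Then $V(u',A)=V^{[n-1]}$. As $t=u_n\to+\infty$, the ratio $t/z_n$ tends to $\ell=u_{n-1}-u_{n-2}$. So \eqref{limits} and \eqref{gauge} give
\[
\delta_{n-1}\Phi_n\to D,\qquad t^{\ad D}\Phi_n\to\Psi:=(\ell^DG_{n-1})\,\Phi_0\,(\ell^DG_{n-1})^{-1}.
\]
The conjugating matrix is block diagonal and does not depend on the off-diagonal blocks of $\Phi_0$. Hence every $\Psi$ with $\delta_{n-1}\Psi=D$ occurs in this way.

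\emph{The last row and column.} By Lemma~\ref{border}, choose $\Psi$ with $\Psi^{[n-1]}=A$ and spectrum $\{\lambda_j\}$. Taking traces shows that its corner entry is $\varphi_n$. The pairs $(u',A)$ and $(E_n,\Psi)$ are admissible, because $V\in\mathcal G_n$ and $\varphi_j\notin\Z$. By Theorem~\ref{factor}, the corresponding shrinking solution has monodromy
\[
\tilde V=\hat K^{-1}V(E_n,\Psi)\hat K,\qquad \tilde V^{[n-1]}=V^{[n-1]}.
\]
The matrices $\tilde V$ and $V$ also have the same spectrum. So Lemma~\ref{border} gives $V=h\tilde Vh^{-1}$, where $h=\diag(h',1)$ and $h'$ commutes with $V^{[n-1]}=K^{-1}\ee^{-2\pi\ii A}K$.

Put $g=\hat Kh\hat K^{-1}$. The block $Kh'K^{-1}$ commutes with $\ee^{-2\pi\ii A}$, which has simple eigenvalues, and hence with $A$. So replacing $\Psi$ by $g\Psi g^{-1}$ changes neither $D$ nor the spectrum. By \eqref{equiv} and Theorem~\ref{factor}, it changes the monodromy to $h\tilde Vh^{-1}=V$. The positive points of $\Omega_n$ form a connected set, so by Lemma~\ref{const} the monodromy is $V$ at all of them.
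\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}\label{sec:end}

Parts (1) and (3) were proved in Section~\ref{sec:def}, and part (2) is Theorem~\ref{unique}. For part (4), let
\[
\mathcal A=\{\Phi:\ (u^0,\Phi)\text{ is admissible}\},\qquad
\mathcal O=\{\Phi\in\mathcal A:\ V(u^0,\Phi)\in\mathcal G_n\}.
\]
The set $\mathcal A$ is the complement of an analytic hypersurface, so it is open, connected and of full measure. The set $\mathcal O$ is open.

To see that $\mathcal O$ has full measure, recall a standard fact. If a holomorphic map on a connected manifold is a submersion at one point, then it is a submersion off a proper analytic subset. It therefore pulls null sets back to null sets. We apply this twice.

First consider the map that sends $V$ to the characteristic polynomials of $V^{[1]},\dots,V^{[n]}$. By Lemma~\ref{border}, its image contains all tuples of monic polynomials of degrees $1,\dots,n$ with simple roots. By Sard's theorem it is somewhere a submersion. The tuples excluded in the definition of $\mathcal G_n$ form a null set, so $\mathcal G_n$ has full measure.

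Next consider the map $V(u^0,\cdot):\mathcal A\to\gl_n$. A given $V$ allows only countably many diagonals and spectra, so the fibres are countable by Lemma~\ref{inj}. By the constant rank theorem, the map is somewhere a submersion. Hence $\mathcal O$ has full measure.

Now let $\Phi(u)$ be a solution with $\Phi(u^0)\in\mathcal O$. By (P) it is meromorphic on $\mathcal U$. The complement of its polar set is connected. On that complement its diagonal, its spectrum and its monodromy $V$ are constant, and they satisfy \eqref{data}. Proposition~\ref{onto} provides a shrinking solution $\Phi_n$ with the same three data near a positive point of $\Omega_n$. By Lemma~\ref{inj}, $\Phi=\Phi_n$ at every nearby point where $\Phi$ is holomorphic. So $\Phi$ continues to $\Phi_n$, which proves (4). \hfill$\Box$

\end{document}
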